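\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}

\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{A short proof of Orlik's formula for the cohomology of period domains over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of Orlik's formula \cite[Theorem 1.1]{O2} for the $\ell$-adic cohomology of period domains over finite fields, for all reductive groups. The central step of the known proof is a contractibility theorem, which rests on geometric invariant theory and on convexity in the spherical building. Here a comparison of signs takes its place.

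Let $k$ be a finite field, $\sigma\in\Gal(\bar k/k)$ the Frobenius automorphism and $\ell$ a prime invertible in $k$. Points of varieties are taken over $\bar k$, and so is cohomology, which has coefficients in $\Ql$. The word \emph{rational} means defined over $k$.

Let $G$ be a connected reductive group over $k$, and let $T\subset B$ be a rational maximal torus and a rational Borel subgroup. Write $\Delta$ for the simple roots, $W$ for the Weyl group and $l$ for its length function. An element of $W$ and a representative in $G$ are denoted by the same letter. Choose a finite splitting field $k'$ of $T$, and put
$$\Gamma=\Gal(k'/k),\qquad S=\Delta/\Gamma .$$
For an orbit $s\in S$ pick a root $\alpha_s\in s$, and let $\omega_s\in\mathbb R\Delta$ be the sum of the fundamental weights $\omega_\alpha$, $\alpha\in s$. (This is a positive multiple of the weight $\tilde\omega_{\alpha_s}$ of \cite{O2}.) Expansion in the fundamental weights gives
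\begin{equation}\label{expand}
\chi=\sum_{s\in S}\langle\alpha_s^\vee,\chi\rangle\,\omega_s
\qquad\text{for every $\Gamma$-invariant }\chi\in\mathbb R\Delta .
\end{equation}

Let $\{\mu\}$ be a conjugacy class of cocharacters of $G$, with field of definition $E\subset k'$. Its dominant member $\mu\in X_*(T)$ is fixed by $\Gamma_E=\Gal(k'/E)$. It determines a parabolic subgroup $P(\mu)=BW_\mu B$, where $W_\mu$ is the stabilizer of $\mu$, and a flag variety
$$X=G/P(\mu)$$
over $E$. For $\nu=w\mu$ put $x_\nu=wP(\mu)$. Then $X$ is the disjoint union of the Bruhat cells $Bx_\nu$, $\nu\in W\mu$. If $w$ lies in the set $W^\mu$ of shortest representatives for $W/W_\mu$, the cell $Bx_{w\mu}$ is an affine space of dimension $l(w)$.

A point $x=gx_\nu$ defines a filtration of $\g=\operatorname{Lie}(G)\otimes\bar k$, and hence a degree for every subspace $\fa\subset\g$:
$$\mathcal F^i_x=g\cdot\bigoplus_{\langle\nu,\chi\rangle\ge i}\g_\chi,\qquad
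\deg_x\fa=\sum_i i\,\dim\frac{\fa\cap\mathcal F_x^i}{\fa\cap\mathcal F_x^{i+1}} .$$
The space $\g$ itself has degree $0$. So $(\operatorname{Lie}G,\mathcal F_x^\bullet)$ is semistable if and only if $\deg_x\fa\le0$ for all rational subspaces $\fa$. The points with this property form the \emph{period domain} $X^{ss}$.

For $I\subset S$ let $P_I\supset B$ be the rational parabolic subgroup whose Levi factor has as simple roots the members of the orbits in $I$. Let $i^G_{P_I}$ be the space of $\Ql$-valued functions on $G(k)/P_I(k)$, and put
$$v^G_{P_I}=i^G_{P_I}\Big/\sum_{I\subsetneq I'}i^G_{P_{I'}} .$$
For $\nu\in W\mu$ and for an orbit $[w]\in W^\mu/\Gamma_E$ put
$$J(\nu)=\{s\in S;\ \langle\nu,\omega_s\rangle>0\},\qquad I_{[w]}=S-J(w\mu),$$
and let $\ind_{[w]}$ be the permutation representation of $\Gamma_E$ on $[w]$ over $\Ql$. Neither $I_{[w]}$ nor $l(w)$ depends on the choice of $w$ in its orbit.

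\begin{Theorem}[Orlik]\label{main}
There is an isomorphism of graded $G(k)\times\Gal(\bar k/E)$-modules
$$H^*_c(X^{ss})\cong\bigoplus_{[w]\in W^\mu/\Gamma_E}
v^G_{P_{I_{[w]}}}\otimes\ind_{[w]}(-l(w))\,\big[-2l(w)-\#(S-I_{[w]})\big],$$
where $(-n)$ is a Tate twist and $[-n]$ places a module in degree $n$.
\end{Theorem}

Kottwitz and Rapoport found the Euler--Poincar\'e characteristic of $X^{ss}$ and conjectured this formula; see \cite{R} and the book \cite{DOR}. Orlik proved it for $GL_n$ in \cite{O1} and in general in \cite{O2}. He resolves the constant sheaf on $Y=X-X^{ss}$ by his \emph{fundamental complex}, and the later work over local fields \cite{O3,CDHN,P} builds on the same construction. In \cite{O2} its exactness is obtained, following an idea of Totaro, in four steps. Semistability is translated into invariant theory by a theorem from \cite{T}. Mumford's slope function is shown to be affine on chambers, by means of an embedding into $SL_n$. The destabilizing directions are shown to form a convex subset of the real spherical building. Finally this subset is retracted onto a subcomplex. A second exactness theorem, due to Lehrer \cite{L} and Bj\"orner \cite{Bj}, is then quoted to compute $H^*(Y)$, from which the formula is deduced.

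We keep Orlik's complex and his use of Bruhat cells and Frobenius weights, but we derive both exactness statements from one lemma of linear algebra (Lemma~\ref{descent}). It says that the subcomplex of the Tits complex spanned by a set $A$ of vertices has no reduced cohomology unless some chamber meets $A$ exactly in its descents. The theorem of Lehrer and Bj\"orner follows at once. For the fundamental complex, such a chamber would make a positive number a sum of non-positive ones (Lemma~\ref{sign}). This removes the last three of the four steps. Of the first we need only a description of $Y$, which we prove directly in \S2. We also place the complex on $X$ rather than on $Y$, so that $H^*(Y)$ is never computed; this is only bookkeeping, akin to the mapping cone at the end of \cite{O1}.

Several ingredients are borrowed. The filtration in Lemma~\ref{descent} is the one behind the Solomon--Tits theorem \cite{So} and Bj\"orner's shelling of buildings \cite{Bj}. Comparing signs with descent sets is familiar from Langlands' combinatorial lemma and its use by Arthur \cite{A}. For a single Coxeter complex, the subcomplex cut out by a linear form was shelled by Ehrenborg, Morel and Readdy \cite{EMR}. The proof in \S2 follows Kempf \cite{Ke} and Ramanan--Ramanathan \cite{RR}. What seems to be new is Lemma~\ref{sign} and the resulting proof of exactness.

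We assume the basic theory of root systems and of the Bruhat decomposition \cite{Bo}, the formalism of \'etale cohomology, and two standard facts. By Lang's theorem, $G(k)\to(G/P)(k)$ is surjective for every rational parabolic subgroup $P$ \cite[\S16]{Bo}. A connected algebraic group acting on a variety acts trivially on its cohomology with compact support \cite[6.4, 6.5]{DL}.

\section{The relationship of semistability to Bruhat cells}

It is convenient to index by complements. For $J\subset S$ put
$$P^J=P_{S-J},\qquad Y^J=\bigcup_{\nu:\ J\subset J(\nu)}Bx_\nu ,$$
and write $P^s$, $Y^s$ when $J=\{s\}$. Thus $P^J=\bigcap_{s\in J}P^s$ and $Y^J=\bigcap_{s\in J}Y^s$, with $P^\emptyset=G$ and $Y^\emptyset=X$. Let $\fn_s$ be the Lie algebra of the unipotent radical of $P^s$.

\begin{Lemma}\label{closed}
We have $Y^s=\{x\in X;\ \deg_x\fn_s>0\}$. Each $Y^J$ is closed, stable under $P^J$ and defined over $E$.
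\end{Lemma}

\begin{proof}
The sum $\delta$ of the roots in $\fn_s$ is fixed by $\Gamma$ and by the reflections in the simple roots outside $s$. By \eqref{expand} it is a multiple of $\omega_s$. The factor is positive, since both vectors are non-zero combinations of simple roots with coefficients $\ge0$. Now $\deg_{gx}(g\fa)=\deg_x\fa$ for all $g\in G$, so the function $x\mapsto\deg_x\fn_s$ is $P^s$-invariant. Its value on $Bx_\nu$ is therefore $\langle\nu,\delta\rangle$. This gives the description of $Y^s$ and its stability.

For large $N$ we have
$$\deg_x\fn_s=-N\dim\fn_s+\sum_{i>-N}\dim(\fn_s\cap\mathcal F^i_x),$$
which is upper semicontinuous in $x$. So $Y^s$ is closed. It is defined over $E$ because $\Gal(\bar k/E)$ permutes its cells. The assertions on $Y^J$ follow by intersection.
\end{proof}

The next statement is known: in \cite[Cor.~2.4]{O2} it is deduced from Totaro's theorem. We prove it from the definition.

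\begin{Proposition}\label{cover}
A point $x\in X$ fails to be semistable if and only if $x\in gY^s$ for some $g\in G(k)$ and $s\in S$.
\end{Proposition}

\begin{proof}
The rational subspace $g\fn_s$ has positive degree at every point of $gY^s$. Conversely, let $\fa$ be rational of dimension $r$ with $\deg_x\fa>0$, and let $\xi\in\bigwedge^r\g$ be a rational generator of $\bigwedge^r\fa$. Let $V$ be the dual space of $\mathbb R\Delta$, with a scalar product invariant under $W$ and $\Gamma$. A cocharacter and its image in $V$ are denoted by the same letter. For $g\in G$ and $\lambda\in V$ put
\begin{align*}
m(g,\lambda)&=\min\{\langle\lambda,\chi\rangle;\ \text{the $T$-weight $\chi$ occurs in }g^{-1}\xi\},\\
f(g,\lambda)&=2m(g,\lambda)-(\lambda,\lambda).
\end{align*}
Taking the wedge product of a basis of $g^{-1}\fa$ adapted to $\mathcal F^\bullet_{x_\nu}$, we see that
$$m(g,\nu)=\deg_{gx_\nu}\fa\qquad(\nu\in W\mu).$$
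For $w\in W$ and $b\in B$ we have
\begin{equation}\label{rules}
\begin{gathered}
f(gw,\lambda)=f(g,w\lambda),\qquad f(\sigma g,\sigma\lambda)=f(g,\lambda),\\
f(gb,\lambda)=f(g,\lambda)\quad\text{if $\lambda$ is dominant}.
\end{gathered}
\end{equation}
The last rule holds because $B$ preserves the descending filtration of $\bigwedge^r\g$ by $\lambda$-weights.

There are only finitely many functions $f(g,\cdot)$. Each is strictly concave and tends to $-\infty$ at infinity. Hence $f$ attains a maximum $M$ at some pair $(g,\lambda)$, and by \eqref{rules} we may take $\lambda$ dominant. Write $\sigma g=gbwb'$ with $b,b'\in B$ and $w\in W$. Then \eqref{rules} gives
$$f(gb,\lambda)=M=f(\sigma g,\sigma\lambda)=f(gb,w\sigma\lambda),$$
so $\lambda=w\sigma\lambda$ by strict concavity. As $\lambda$ and $\sigma\lambda$ are both dominant, $\sigma\lambda=\lambda$ and $w$ lies in the stabilizer $W_\lambda$. Thus the parabolic subgroup $Q=BW_\lambda B$ and the coset $gQ$ are rational. By Lang's theorem $gQ=g_0Q$ with $g_0\in G(k)$.

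Write $x=hx_\nu$ with $h\in g_0B$ and $\nu\in W\mu$. Since $h\in gQ$, we have $f(h,\lambda)=M$ by \eqref{rules}. A minimum of linear forms is superadditive, so for $\epsilon>0$
$$0\ \ge\ f(h,\lambda+\epsilon\nu)-f(h,\lambda)\ \ge\ 2\epsilon\big(m(h,\nu)-(\lambda,\nu)\big)-\epsilon^2(\nu,\nu).$$
Divide by $\epsilon$ and let $\epsilon\to0$. Applying \eqref{expand} to the linear form $(\lambda,\cdot)$, we obtain
$$0<\deg_x\fa=m(h,\nu)\le(\lambda,\nu)=\sum_{s\in S}(\lambda,\alpha_s^\vee)\,\langle\nu,\omega_s\rangle .$$
All $(\lambda,\alpha_s^\vee)$ are $\ge0$, because $\lambda$ is dominant. Hence $\langle\nu,\omega_s\rangle>0$ for some $s$, and $x\in g_0Y^s$.
\end{proof}

\section{The exactness of the fundamental complex}

A \emph{simplex of type} $J\subset S$ is a coset $\tau=gP^J$ with $g\in G(k)$, or equivalently a rational point of $G/P^J$. Its \emph{degree} is $\#J$, and its \emph{vertices} are the cosets $gP^s$, $s\in J$. The simplices $gB$ of type $S$ are the \emph{chambers}. Fix a total order on $S$. If $\tau$ has type $J$ and $\tau'\subset\tau$ has type $J\cup\{s\}$ with $s\notin J$, put
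$$[\tau:\tau']=(-1)^{\#\{t\in J;\ t<s\}} .$$
For all other pairs put $[\tau:\tau']=0$.

By Lemma~\ref{closed}, each simplex $\tau=gP^J$ defines a closed subvariety $Y_\tau=gY^J$ of $X$. Let $\mathbb Q_{\ell,Y_\tau}$ be the direct image on $X$ of its constant sheaf, and set
$$K^p=\bigoplus_{\tau\text{ of degree }p}\mathbb Q_{\ell,Y_\tau}.$$
The restriction maps, multiplied by the signs $[\tau:\tau']$, make $K^\bullet$ a complex. This is Orlik's fundamental complex, except that $K^0$ is the constant sheaf on all of $X$. It is $G(k)$-equivariant and defined over $E$. Let $j:X^{ss}\to X$ be the inclusion, which is open by Proposition~\ref{cover}.

For a set $A$ of vertices, let $C^p(A)$ be the $\Ql$-vector space whose basis consists of the simplices of degree $p$ with all vertices in $A$. These spaces form a complex with $d\tau=\sum[\tau:\tau']\,\tau'$, where $\tau'$ runs through the basis of $C^{p+1}(A)$. Note that $C^0(A)=\Ql$ for every $A$.

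A chamber $c=gB$ lies in $BuB$ for a unique $u\in W$, and $u$ is fixed by $\Gamma$ since $c$ is rational. We put
$$l(c)=l(u),\qquad D(c)=\{s\in S;\ u\alpha_s<0\},\qquad A(c)=\{s\in S;\ gP^s\in A\}.$$
The \emph{descent set} $D(c)$ does not depend on the choice of the roots $\alpha_s\in s$.

\begin{Theorem}\label{exact}
The sequence $0\to j_!\Ql\to K^0\to K^1\to\dots\to K^{\#S}\to0$ is exact.
\end{Theorem}

\begin{proof}
The stalk of $K^\bullet$ at $x\in X$ is $C^\bullet(A_x)$, where
$$A_x=\{gP^s;\ g\in G(k),\ s\in S,\ x\in gY^s\}.$$
We apply Proposition~\ref{cover}. If $x$ is semistable, then $A_x$ is empty and the stalk is $\Ql$ in degree $0$, as required. Otherwise we have to show that $C^\bullet(A_x)$ is exact. After translation by an element of $G(k)$ we may assume that $x\in Y^s$ for some $s$. The two lemmas below then give the claim.
\end{proof}

\begin{Lemma}\label{descent}
Let $A$ be any set of vertices. If $H^p(C^\bullet(A))\ne0$, there is a chamber $c$ with $A(c)=D(c)$ and $\#D(c)=p$.
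\end{Lemma}

\begin{proof}
We first recall that a simplex $\tau$ of type $J$ contains a unique shortest chamber, and that this is the only chamber $c\subset\tau$ with $D(c)\subset J$. Indeed, let $W'$ be the Weyl group of the Levi factor of $P^J$, and write $\tau=buP^J$ with $b\in B$ and $u$ shortest in $uW'$. Any $B$-coset in $\tau$ has the form $bub'u'B$ with $b'\in B$ and $u'\in W'$. It lies in $Buu'B$, since $l(uu')=l(u)+l(u')$. So $buB$ is the unique shortest one, and it is therefore rational. Moreover $uu'$ keeps all simple roots of the Levi factor positive exactly when $u'=1$.

The basis of $C^\bullet(A)$ is thus indexed by the pairs
$$(c,J)\quad\text{with}\quad D(c)\subset J\subset A(c),$$
where $(c,J)$ stands for $cP^J$. In this notation
$$d(c,J)=\sum_{s\in A(c)-J}\pm\,(c,J\cup\{s\})\ +\ \text{terms }\pm(c',J')\text{ with }l(c')>l(c).$$
So the pairs with $l(c)\ge n$ span a subcomplex for each $n$. The graded complex of this finite filtration is a direct sum of complexes $C_c^\bullet$, one for each chamber $c$, and $H^p(C_c^\bullet)\neq0$ for some $c$. In particular $D(c)\subset A(c)$.

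In the exterior algebra on generators $e_t$, $t\in A(c)$, the complex $C_c^\bullet$ is the span of the monomials $e_J$ with $J\supset D(c)$. Its differential is left multiplication by $\sum e_t$. If there were an $s\in A(c)-D(c)$, the interior product $\iota$ which removes $e_s$ would preserve this span and satisfy $d\iota+\iota d=\mathrm{id}$, so $C_c^\bullet$ would be exact. Hence $A(c)=D(c)$, and $C^\bullet_c$ is concentrated in degree $\#D(c)$.
\end{proof}

\begin{Lemma}\label{sign}
If $x\in Y^s$ for some $s\in S$, then $A_x(c)\ne D(c)$ for every chamber $c$.
\end{Lemma}

\begin{proof}
Write $c=buB$ with $b\in B$ and $u\in W$, and let $Bx_\nu$ be the cell containing $y=(bu)^{-1}x$. Then $A_x(c)=J(\nu)$. The set $u^{-1}Y^s$ contains $y$, and it is closed and $T$-stable. So it also contains $x_\nu=\lim_{z\to0}\eta(z)y$, where $\eta$ is any strictly dominant cocharacter of $T$. This means that $x_{u\nu}\in Y^s$. By \eqref{expand}, applied to $u^{-1}\omega_s$,
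$$0<\langle u\nu,\omega_s\rangle=\sum_{t\in S}\langle u\alpha_t^\vee,\omega_s\rangle\,\langle\nu,\omega_t\rangle .$$
The first factor is $\le0$ for $t\in D(c)$ and $\ge0$ otherwise. The second is $>0$ for $t\in J(\nu)$ and $\le0$ otherwise. If $D(c)=J(\nu)$, every term of the sum is $\le0$, which is absurd.
\end{proof}

\section{The proof of Theorem 1.1}

It remains to take the cohomology of $K^\bullet$. We begin with the usual computation for unions of cells.

\begin{Proposition}\label{cells}
The group $G$ acts trivially on $H^*(X)$, and as a Galois module
$$H^*(X)=\bigoplus_{[w]\in W^\mu/\Gamma_E}\ind_{[w]}(-l(w))[-2l(w)].$$
For a simplex $\tau$ of type $J$, the restriction $H^*(X)\to H^*(Y_\tau)$ is surjective. Its kernel is the sum of the terms with $J\not\subset J(w\mu)$.
\end{Proposition}

\begin{proof}
The action is trivial because $G$ is connected. We may therefore assume $Y_\tau=Y^J$. Let $Z$ be $X$ or $Y^J$, and let $Z_n$ be the union of its cells of dimension $\le n$. Then $Z_n$ is closed, and $Z_n-Z_{n-1}$ is a disjoint union of affine $n$-spaces. The long exact sequences of the pairs $(Z_n,Z_{n-1})$ show that $Z$ has no odd cohomology and that
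$$H^{2n}(Z)\ \xrightarrow{\ \sim\ }\ H^{2n}(Z_n)\ \xleftarrow{\ \sim\ }\ H^{2n}_c(Z_n-Z_{n-1}).$$
By the trace maps, the last group is the space of $\Ql(-n)$-valued functions on the set of $n$-cells of $Z$. These identifications are Galois equivariant, and they turn the restriction from $X$ to $Y^J$ into the restriction of functions. Since $\gamma\in\Gal(\bar k/E)$ maps $Bx_{w\mu}$ to $Bx_{\gamma(w)\mu}$, the claim follows.
\end{proof}

For $J\subset S$ let $A^J$ be the set of all vertices $gP^s$ with $s\in J$. The group $G(k)$ acts on $C^\bullet(A^J)$. The following is the theorem of Lehrer and Bj\"orner.

\begin{Proposition}\label{steinberg}
The cohomology of $C^\bullet(A^J)$ is $v^G_{P^J}$, placed in degree $\#J$.
\end{Proposition}

\begin{proof}
We have $A^J(c)=J$ for every chamber $c$. By Lemma~\ref{descent} there is cohomology only in the top degree $\#J$. Identify each simplex with the characteristic function of its rational points. The last differential then becomes the map $\bigoplus_{s\in J}i^G_{P^{J-\{s\}}}\to i^G_{P^J}$ given by the inclusions, up to sign. Its cokernel is $v^G_{P^J}$.
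\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem~\ref{exact} gives a spectral sequence of $G(k)\times\Gal(\bar k/E)$-modules
$$E_1^{p,q}=\bigoplus_{\tau\text{ of degree }p}H^q(Y_\tau)\ \Longrightarrow\ H^{p+q}_c(X^{ss}).$$
By Proposition~\ref{cells}, restriction makes the row $E_1^{\bullet,q}$ an equivariant quotient of the complex $C^\bullet(A^S)\otimes H^q(X)$. The summand indexed by $\tau$ and $[w]$ survives in this quotient exactly when the type of $\tau$ is contained in $J(w\mu)$. So the odd rows vanish, and
$$E_1^{\bullet,2n}=\bigoplus_{[w]:\ l(w)=n}C^\bullet(A^{J(w\mu)})\otimes\ind_{[w]}(-n).$$
Since $P^{J(w\mu)}=P_{I_{[w]}}$, Proposition~\ref{steinberg} yields
$$E_2^{p,2n}=\bigoplus_{\substack{[w]:\ l(w)=n\\ \#(S-I_{[w]})=p}}v^G_{P_{I_{[w]}}}\otimes\ind_{[w]}(-n).$$

The geometric Frobenius $\varphi$ of $k'$ is central in $G(k)\times\Gal(\bar k/E)$, and it acts on row $2n$ by the scalar $(\#k')^n$. These scalars are distinct for distinct rows, so $E_2=E_\infty$. For the same reason, the generalized eigenspaces of $\varphi$ split the filtration of each $H^i_c(X^{ss})$ equivariantly. Hence $H^i_c(X^{ss})\cong\bigoplus_{p+2n=i}E_2^{p,2n}$, which is the asserted formula.
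\end{proof}

\end{document}
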